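\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\NN}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\ubox}{\underline{\square}_1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Obs}{ObsDiam}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Samplings and labels]{Samplings and labels. A short proof of Elek's
theorem on limits of metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek showed that the points of Gromov's sampling compactification are
represented by spaces with random distances. We give a short elementary proof.
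Each sampled point is labelled by the values of the factors in a greedy
Frieze--Kannan decomposition. After one weak limit, the required space is the
space of labels, and its distance is the conditional law of a distance given
two labels. Together with de Finetti's theorem, labelled samples also give
short proofs of the uniqueness of the representation and of the extension
theorems for the observational diameter and the separation distance.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Metric measure spaces and samplings}
An \emph{mm-space} is a complete separable metric space $(X,d)$ of diameter at
most one, with a fully supported Borel probability measure $\mu$. We write
$\chi$ for the set of their isomorphism classes. For a compact metric space
$K$, the space $\cP(K)$ of Borel probability measures carries the weak
topology, in which it is compact and metrizable.

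Let $M_\infty$ be the compact space of symmetric $\NN\times\NN$ matrices with
entries in $[0,1]$ and zero diagonal. If $x_1,x_2,\dots$ are independent
$\mu$-random points of $X$, the law of the matrix $(d(x_i,x_j))$ is denoted by
$\tau(X)$. The closure $\ochi$ of $\tau(\chi)$ in $\cP(M_\infty)$ is the
sampling compactification of Gromov \cite[Chapter $3\frac12$]{Gro}. Elek
\cite{Ele} described its points, and thereby answered Gromov's question on
extending invariants from $\chi$ to $\ochi$. The four theorems below are his.
The aim of this paper is to simplify their proofs.

\subsection{Quantum metric spaces}
Consider a standard Borel probability space $(X,\mu)$ and a symmetric Borel
map $d^*:X^2\to\cP[0,1]$ equal to $\delta_0$ on the diagonal. A \emph{sample}
of $X$ is a random pair $(x,D)\in X^\NN\times M_\infty$ in which the $x_i$ are
independent with law $\mu$ and, given $x$, the entries $D_{ij}$, $i<j$, are
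independent with laws $d^*(x_i,x_j)$. If $D_{13}\leq D_{12}+D_{23}$ almost
surely, then $(X,\mu,d^*)$ is a \emph{qmm-space}, and $\tau(X)$ denotes the
law of $D$. An mm-space is the special case $d^*(x,y)=\delta_{d(x,y)}$. The main
theorem is the following.

\begin{theorem}\label{representation}
Every $\kappa\in\ochi$ equals $\tau(X)$ for some qmm-space $X$. Conversely,
$\tau(X)\in\ochi$ for every qmm-space $X$.
\end{theorem}

For $\eta,\eta'\in\cP[0,1]$, let $d_{ext}(\eta,\eta')$ be the supremum of
$|\int f\,d\eta-\int f\,d\eta'|$ over $1$-Lipschitz functions $f$. The distance
$\ubox(X,Y)$ of two qmm-spaces is the infimum of those $\e$ for which there
are measure preserving maps $\Psi_1:[0,1]\to X$, $\Psi_2:[0,1]\to Y$ and a set
$G\subset[0,1]$ of Lebesgue measure at least $1-\e$ with
$$d_{ext}\big(d_X^*(\Psi_1(s),\Psi_1(t)),\,d_Y^*(\Psi_2(s),\Psi_2(t))\big)
\leq\e\quad\mbox{for almost all }(s,t)\in G^2.$$

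\begin{theorem}\label{reconstruction}
For qmm-spaces $X$ and $Y$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\tau(X)=\tau(Y)$;
\item[(ii)] the pull-backs of $d_X^*$ and $d_Y^*$ under suitable measure
preserving maps $\Psi_1:[0,1]\to X$ and $\Psi_2:[0,1]\to Y$ agree almost
everywhere;
\item[(iii)] $\ubox(X,Y)=0$.
\end{enumerate}
\end{theorem}

Theorem \ref{representation} is the metric version of the existence of graph
limits \cite{LS}, and several routes to it are known. Elek, following
\cite{ES}, builds a measure on an ultraproduct, takes a measure valued
conditional expectation, and passes to a separable factor. The theorem of
Lov\'asz and Szegedy on decorated graphs \cite{LSD} uses nested weak regularity
partitions, rearrangements, a diagonal subsequence and martingale convergence,
after which the kernel is recovered from its moments. One may also quote the
Aldous--Hoover theorem \cite{Ald,Hoo}, as is done for graphs in \cite{DJ}, but
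that theorem contains the whole difficulty. Its usual proof
(see \cite{Aus,Kal}) sets aside an infinite auxiliary array and establishes
conditional independence both for the vertices and for the edges. The
dependence on the auxiliary array then has to be removed by ergodicity. For
graphons there is a further proof by entropy minimization \cite{DH}.

In the proof given here the sampled points of the limit space are independent,
and the distance matrix has law $\kappa$, by construction. Only one identity,
(\ref{key}) below, has to be proved. No partitions, martingales, ultrafilters
or structure theorems for exchangeable laws occur. We use the compactness of
$\cP(K)$, the Stone--Weierstrass theorem and the existence of regular
conditional distributions.

The closest earlier arguments are those of \cite{LSD} and \cite{Ele}. With the
first we share the greedy lemma of Frieze and Kannan \cite{FK}, and the device
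of freezing all but two sampled points, which comes from the counting lemma of
\cite{LS}. From the second we take the view of $d^*$ as a conditional law. Low
rank approximations and joint laws of functions on the vertices are used in
limit theory in \cite{Sze} and \cite{BS}, respectively. The saving here comes
from using the Frieze--Kannan factors themselves as coordinates. The
approximating kernels then become fixed polynomials, so the error bounds
survive a weak limit.

For graphons, Theorem \ref{reconstruction} is due to Borgs, Chayes and Lov\'asz
\cite{BCL}; see also \cite{Jan} and \cite[Theorem 7.28]{Kal}. Like Elek, we
regard one random matrix as a sample of both spaces. We then need only de
Finetti's theorem and the four-cycle estimate familiar from quasirandom graphs
\cite{CGW}, in place of ultraproducts and Maharam's lemma.

\subsection{Observables and mm-invariants}
Let $Y$ be a compact metric space and $0<\alpha<1$. For $\nu\in\cP(Y)$ put
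$\diam(\nu,\alpha)=\inf\{\diam A\mid\nu(A)\geq1-\alpha\}$. The
\emph{observational diameter} $\Obs_Y(X,\alpha)$ of $X\in\chi$ is the supremum
of $\diam(f_*\mu,\alpha)$ over all $1$-Lipschitz maps $f:X\to Y$.

\begin{theorem}\label{observable}
The functions $\Obs_Y(\cdot,\alpha)$ have extensions to $\ochi$ such that
$$\limsup_{n\to\infty}\Obs_Y(\kappa_n,\alpha)\leq\Obs_Y(\kappa,\alpha')$$
whenever $\kappa_n\to\kappa$ and $0<\alpha'<\alpha<1$.
\end{theorem}

Let $N\geq2$ and let $\alpha_1,\dots,\alpha_N>0$ have sum less than one. The
\emph{separation distance} $\Sep(X,\alpha_1,\dots,\alpha_N)$ is the supremum of
those $\delta$ for which $X$ contains Borel sets $A_1,\dots,A_N$ with
$\mu(A_a)\geq\alpha_a$ and with mutual distances at least $\delta$.

\begin{theorem}\label{separation}
The function $\Sep(\cdot,\alpha_1,\dots,\alpha_N)$ has an upper
semi-continuous extension to $\ochi$.
\end{theorem}

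\subsection{Moments and labellings}
Given a Borel map $d^*:X^2\to\cP[0,1]$, we write $w_k(x,y)$ for the $k$-th
moment of $d^*(x,y)$. For a monomial $q(D)=\prod_{i<j\leq r}D_{ij}^{k_{ij}}$,
the definition of a sample gives
\begin{equation}\label{moments}
\int q\,d\tau(X)=\int_{X^r}\prod_{i<j\leq r}w_{k_{ij}}(x_i,x_j)\,d\mu^r.
\end{equation}
By Stone--Weierstrass, the integrals of monomials determine a measure on
$M_\infty$, and their convergence implies weak convergence.

Let $Z$ be a standard Borel space. A random pair $(z,D)\in Z^\NN\times M_\infty$
is \emph{exchangeable} if it has the same law as
$((z_{\sigma(i)}),(D_{\sigma(i)\sigma(j)}))$ for every finitely supported
permutation $\sigma$. It is a \emph{labelling of $\kappa$ with label law
$\nu$} if, in addition, $D$ has law $\kappa$ and the labels $z_i$ are
independent with law $\nu$. For example, a sample of $X$ is a labelling of
$\tau(X)$.

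If $Z$ is a compact metric space, every sequence of labellings has a
subsequence converging in law. The limit is again a labelling, because
exchangeability and independence are expressed by identities between integrals
of continuous functions.

\section{On the Frieze--Kannan lemma}
We include the proof of the following form of the decomposition in \cite{FK}.
Here $(u\otimes v)(x,y)=u(x)v(y)$, and norms and inner products are those of
$L^2(\mu^2)$.

\begin{lemma}\label{greedy}
Let $(X,\mu)$ be a probability space, let $F:X^2\to[0,1]$ be measurable, and
let $m\geq1$ be an integer. There are measurable $u_l,v_l:X\to[-1,1]$ such that
$R=F-\frac1m\sum_{l=1}^{m^2}u_l\otimes v_l$ satisfies
$$\|R\|\leq1\quad\mbox{and}\quad|\langle R,u\otimes v\rangle|\leq\frac1m
\quad\mbox{for all measurable }u,v:X\to[-1,1].$$
\end{lemma}
\begin{proof}
Start with $R=F$. As long as $\langle R,u\otimes v\rangle>1/m$ for some such
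$u,v$, subtract $\frac1m u\otimes v$ from $R$. Each step lowers $\|R\|^2$ by
more than $2/m^2-1/m^2=1/m^2$, so there are fewer than $m^2$ steps. Let the
unused $u_l,v_l$ be zero. Replacing $u$ by $-u$ gives the two-sided bound.
\end{proof}

\section{The proof of Theorem \ref{representation}}

\subsection{The limit space}
Suppose that $\tau(X_n)\to\kappa$, where $(X_n,\mu_n,d_n)\in\chi$.

\medskip\noindent\emph{Labels.}
Let $Z$ be the product of countably many copies of $[-1,1]$, with coordinate
functions $u_{kml},v_{kml}$, where $k,m\geq1$ and $1\leq l\leq m^2$. Define
polynomials on $Z^2$ by
$$p_{km}=\frac1m\sum_{l=1}^{m^2}u_{kml}\otimes v_{kml}.$$
Apply Lemma \ref{greedy} to the powers $F=d_n^k$, for all $k$ and $m$, and let
$\phi_n:X_n\to Z$ have the resulting functions as its coordinates. For
independent $\mu_n$-random points $x_i$, the formulas $z_i=\phi_n(x_i)$ and
$D_{ij}=d_n(x_i,x_j)$ define a labelling of $\tau(X_n)$. Put
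$$R_{km}=D_{12}^k-p_{km}(z_1,z_2).$$
Let $q$ be a monomial in the coordinates of the labels and in the entries
$D_{ij}$, $i<j$, other than $D_{12}$. No factor of $q$ depends on both $x_1$
and $x_2$. So for fixed $x_3,x_4,\dots$ it has the form $u(x_1)v(x_2)$ with
$|u|,|v|\leq1$, and Lemma \ref{greedy} gives
\begin{equation}\label{bounds}
\E[R_{km}^2]\leq1,\qquad|\E[R_{km}\,q]|\leq\frac1m.
\end{equation}
Along a subsequence these labellings converge in law to a labelling of
$\kappa$. From now on $(z,D)$ denotes this limit, and $\nu$ its label law.
Since $R_{km}$ and $q$ are continuous functions on $Z^\NN\times M_\infty$ that
do not depend on $n$, the bounds (\ref{bounds}) hold for the limit too.

\medskip\noindent\emph{Distances.}
Let $d^*(z_1,z_2)$ be a regular conditional distribution of $D_{12}$ given
$(z_1,z_2)$, with moments $w_k(z_1,z_2)$. By exchangeability $d^*(z_2,z_1)$ is
another one. Averaging the two, we may assume that $d^*$ is symmetric. Let
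$\cG$ be the $\sigma$-algebra generated by all the labels and all the entries
$D_{ij}$, $i<j$, other than $D_{12}$. We claim that
\begin{equation}\label{key}
\E[D_{12}^k\mid\cG]=w_k(z_1,z_2).
\end{equation}
The monomials $q$ above span a dense subspace of $L^2(\cG)$. Hence
(\ref{bounds}) implies that $\E[R_{km}h]\to0$ as $m\to\infty$, for every
$h\in L^2(\cG)$. Take $h=\E[D_{12}^k\mid\cG]-w_k(z_1,z_2)$. This $h$ is
orthogonal to all bounded functions of $(z_1,z_2)$, so
$$\E[R_{km}h]=\E[D_{12}^kh]=\E[h^2]\quad\mbox{for every }m.$$
Thus $h=0$, which is (\ref{key}).

By exchangeability, (\ref{key}) holds with any pair $i<j$ in place of $1,2$.
We may therefore replace the factors of a monomial in $D$, one at a time, by
their conditional expectations:
\begin{equation}\label{product}
\E\prod_{i<j\leq r}D_{ij}^{k_{ij}}=\E\prod_{i<j\leq r}w_{k_{ij}}(z_i,z_j).
\end{equation}
Let $X=Z\times[0,1]$, with the product of $\nu$ and Lebesgue measure. Pull
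$d^*$ back to $X^2$ and reset it to $\delta_0$ on the diagonal, which is a null
set. The $z_i$ are independent with law $\nu$, so (\ref{moments}) and
(\ref{product}) show that the matrix sampled from $X$ has law $\kappa$.
Finally, the closed set $\{D_{13}\leq D_{12}+D_{23}\}$ has full measure for
every $\tau(X_n)$, hence for $\kappa$. Thus $X$ is a qmm-space and
$\tau(X)=\kappa$. \qed

\subsection{The converse}
This is the usual second moment argument. Let $(x,D)$ be a sample of a
qmm-space $X$. Almost surely $D$ is a pseudometric on $\NN$. Give
$[n]=\{1,\dots,n\}$ the uniform measure and identify points at distance zero,
to obtain a random $Y_n\in\chi$. For a monomial $q$ as in (\ref{moments}),
$$\Delta_n:=\int q\,d\tau(Y_n)-\int q\,d\tau(X)
=\frac1{n^r}\sum_{\psi:[r]\to[n]}
\Big(q\big((D_{\psi(i)\psi(j)})\big)-\int q\,d\tau(X)\Big).$$
The summands lie in $[-1,1]$. Those indexed by $\psi$ and $\psi'$ are
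independent and centered if the $2r$ values of $\psi,\psi'$ are distinct. Hence
$\E[\Delta_n^2]\leq\binom{2r}{2}/n$, and $\sum_j\Delta_{j^2}^2<\infty$ almost
surely. As there are countably many monomials, $\tau(Y_{j^2})\to\tau(X)$ almost
surely. This completes the proof of Theorem \ref{representation}. \qed

\section{The Reconstruction Theorem}

\subsection{Gluing two labellings}
We now use de Finetti's theorem \cite[Theorem 1.1]{Kal}: the law of an infinite
exchangeable sequence in a standard Borel space is $\E[\pi^\NN]$ for some
random probability measure $\pi$ on that space.

\begin{lemma}\label{glue}
Two labellings of the same measure, with label laws $\mu$ on $X$ and $\nu$ on
$Y$, can be realized as $(x,D)$ and $(y,D)$ in such a way that, with
$s_i=(x_i,y_i)$:
\begin{enumerate}
\item[(a)] $(s,D)$ is exchangeable;
\item[(b)] if $B\subset(X\times Y)^2$ is Borel and $(s_1,s_2)\in B$ almost
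surely, then $\pi^2(B)=1$ for some coupling $\pi$ of $\mu$ and $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $D$, and then draw $x$ and $y$ independently from their conditional laws
given $D$. The joint law is determined by this conditional independence and by
the laws of $(x,D)$ and $(y,D)$. Permuting the indices preserves all three,
which proves (a).

Let $\pi$ be the random measure given by de Finetti's theorem for $s$. Then
$\E[\pi^2(B)]=1$, so $\pi^2(B)=1$ almost surely. For a Borel set $A\subset X$,
the variable $\pi(A\times Y)$ has mean $\mu(A)$ and second moment
$\mathbf{P}(x_1,x_2\in A)=\mu(A)^2$, so it equals $\mu(A)$ almost surely.
Letting $A$ run over a countable generating algebra shows that the first
marginal of $\pi$ is almost surely $\mu$. Likewise the second is $\nu$. Thus
almost every value of $\pi$ satisfies (b).
\end{proof}

\begin{lemma}\label{noinfo}
If $(x,D)$ in Lemma \ref{glue} is a sample of a qmm-space, then
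$$\E[D_{12}^k\mid s_1,s_2]=w_k(x_1,x_2)\quad\mbox{for all }k\geq1.$$
\end{lemma}
\begin{proof}
Given $x$, the variables $T_{ij}=D_{ij}^k-w_k(x_i,x_j)$, $i<j$, are
independent, centered and bounded by one in absolute value. So the operator
norm of the $n\times n$ matrix $T=(T_{ij})_{i\leq n<j\leq2n}$ satisfies
$$\E\|T\|^4\leq\E\tr\big((TT^{\top})^2\big)
=\sum_{i,i',j,j'}\E[T_{ij}T_{i'j}T_{i'j'}T_{ij'}]\leq2n^3,$$
since only terms with $i=i'$ or $j=j'$ can be nonzero. For Borel sets
$A,A'\subset X\times Y$, exchangeability gives
$$\big|\E[1_A(s_1)T_{12}1_{A'}(s_2)]\big|
=\frac1{n^2}\Big|\E\sum_{i\leq n<j\leq2n}1_A(s_i)T_{ij}1_{A'}(s_j)\Big|
\leq\frac{\E\|T\|}{n}\leq\Big(\frac2n\Big)^{1/4}.$$
The left side therefore vanishes for all $A,A'$, so
$\E[T_{12}\mid s_1,s_2]=0$.
\end{proof}

\subsection{The proof of Theorem \ref{reconstruction}}
Assume (i), and glue a sample of $X$ to a sample of $Y$. By Lemma \ref{noinfo},
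applied to each of them, the $k$-th moments of $d_X^*(x_1,x_2)$ and of
$d_Y^*(y_1,y_2)$ both equal $\E[D_{12}^k\mid s_1,s_2]$. Hence
$$d_X^*(x_1,x_2)=d_Y^*(y_1,y_2)$$
almost surely. By Lemma \ref{glue}(b), this equality holds $\pi^2$-almost
everywhere for some coupling $\pi$ of $\mu_X$ and $\mu_Y$. Like every
probability measure on a standard Borel space, $\pi$ is the image of Lebesgue
measure under a Borel map $(\Psi_1,\Psi_2):[0,1]\to X\times Y$. This proves
(ii), and (ii) clearly implies (iii).

Assume (iii) and let $\e>0$. Choose $\Psi_1,\Psi_2,G$ as in the definition of
$\ubox$, and pull the integrals (\ref{moments}) for $X$ and $Y$ back to
$[0,1]^r$. As $t^k$ is $k$-Lipschitz on $[0,1]$, the two integrands differ by
at most $\e\sum k_{ij}$ almost everywhere on $G^r$. The complement of $G^r$ has
measure at most $r\e$. So the integrals differ by at most $(r+\sum k_{ij})\e$,
and (i) follows. \qed

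\section{Observables and their limits}

\subsection{Lipschitz labellings}
In \cite{Ele} the invariants are extended by means of maps on, and subsets of,
a representing qmm-space. We define extensions directly from $\kappa$, so there
is no representative to choose. Labellings play the role that mixed colourings
play for graphons in \cite{JLMSS}.

Let $Y$ be a compact metric space and let $c:Y^2\to[0,\infty)$ be continuous.
Denote by $\cM_c(\kappa)\subset\cP(Y)$ the set of label laws of those
labellings $(y,D)$ of $\kappa$ for which $c(y_1,y_2)\leq D_{12}$ almost surely.

\begin{lemma}\label{closed}
If $\nu_n\in\cM_{c_n}(\kappa_n)$, $\nu_n\to\nu$, $\kappa_n\to\kappa$, and
$c_n\to c$ uniformly, then $\nu\in\cM_c(\kappa)$.
\end{lemma}
\begin{proof}
Take a subsequential limit of the corresponding labellings. The continuous
function $\max(c(y_1,y_2)-D_{12},0)$ has expectation at most $\|c-c_n\|_\infty$
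for the $n$-th of them, and hence expectation zero for the limit.
\end{proof}

\begin{lemma}\label{support}
Let $(X,\mu,d)\in\chi$ and $\nu\in\cM_c(\tau(X))$. Then $\mu$ and $\nu$ have a
coupling $\pi$ such that $c(y,y')\leq d(x,x')$ for all
$(x,y),(x',y')\in\supp\pi$.
\end{lemma}
\begin{proof}
Glue the labelling to a sample of $X$. Then
$c(y_1,y_2)\leq D_{12}=d(x_1,x_2)$ almost surely. By Lemma \ref{glue}(b), for
some coupling $\pi$ the closed set defined by $c(y,y')\leq d(x,x')$ has full
$\pi^2$-measure. It therefore contains $(\supp\pi)^2$.
\end{proof}

\subsection{The proof of Theorem \ref{observable}}
Take $c=d_Y$ and set
$$\Obs_Y(\kappa,\alpha)=\sup\{\diam(\nu,\alpha)\mid\nu\in\cM_c(\kappa)\}.$$
Constant labels show that the set is not empty. Let $X\in\chi$. If $f:X\to Y$
is $1$-Lipschitz, the labels $f(x_i)$ show that $f_*\mu\in\cM_c(\tau(X))$.
Conversely, let $\nu\in\cM_c(\tau(X))$ and take $\pi$ from Lemma \ref{support}.
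The projection of $\supp\pi$ to $X$ has full measure, and it is closed because
$Y$ is compact, so it is all of $X$. The inequality in the lemma now says that
$\supp\pi$ is the graph of a $1$-Lipschitz map $f:X\to Y$, and $\nu=f_*\mu$.
Thus our definition extends the one on $\chi$.

Let $\kappa_n\to\kappa$. Passing to a subsequence, choose
$\nu_n\in\cM_c(\kappa_n)$ such that $\diam(\nu_n,\alpha)$ tends to the upper
limit $L$ in the theorem and $\nu_n$ tends to some $\nu$. By Lemma
\ref{closed}, $\nu\in\cM_c(\kappa)$. If $\nu(A)\geq1-\alpha'$ and $\e>0$, then
the open $\e$-neighbourhood of $A$ has $\nu_n$-measure at least $1-\alpha$ for
large $n$, so $L\leq\diam A+2\e$. Hence
$L\leq\diam(\nu,\alpha')\leq\Obs_Y(\kappa,\alpha')$. \qed

\subsection{The proof of Theorem \ref{separation}}
Let $Y=\{0,1,\dots,N\}$. Put $c(a,b)=1$ if $a,b$ are distinct and nonzero, and
$c(a,b)=0$ otherwise. Call $\delta\in[0,1]$ \emph{admissible} for $\kappa$ if
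some $\nu\in\cM_{\delta c}(\kappa)$ satisfies $\nu(\{a\})\geq\alpha_a$ for
$1\leq a\leq N$. Labels independent of $D$ show that $0$ is always admissible.
By Lemma \ref{closed} and the compactness of $\cP(Y)$, the admissible pairs
$(\kappa,\delta)$ form a closed subset of $\ochi\times[0,1]$. So the largest
admissible $\delta$ is an upper semi-continuous function of $\kappa$.

It remains to identify this function at $\tau(X)$, for $X\in\chi$. Suppose that
the sets $A_a\subset X$ have measures at least $\alpha_a$ and mutual distances
at least $\delta>0$. Label a sampled point by $a$ if it lies in $A_a$, and by
$0$ if it lies in none of these sets. This shows that $\delta$ is admissible.
Conversely, let $\delta$ be admissible and apply Lemma \ref{support} to
$\delta c$. The closed sets $A_a=\{x\mid(x,a)\in\supp\pi\}$, $1\leq a\leq N$,
have mutual distances at least $\delta$, and
$\mu(A_a)\geq\nu(\{a\})\geq\alpha_a$. Hence the largest admissible $\delta$ is
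$\Sep(X,\alpha_1,\dots,\alpha_N)$. \qed

\end{document}
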